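\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bir}{\dashrightarrow}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{On finiteness of models and termination without scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

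\begin{abstract}
We prove that only finitely many of the models reached by all the LMMPs of a
projective klt pair are minimal models of divisors $H+sD$, where $D$ is any
fixed effective divisor, $s\ge 0$, and $H$ varies in a compact set of big
classes. We also obtain new cases of termination with arbitrary choices of
extremal rays, in every dimension. One of them is that of Picard number three
and rational polyhedral pseudo-effective cone.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$. Our conventions are collected in section 2.

Birkar showed that weak nonvanishing in dimension $d$ implies the existence of
log minimal models in dimension $d$, and that the LMMP with scaling of an ample
divisor then terminates \cite[Theorems 1.4 and 1.5]{B}. The hypothesis was
weakened by Hashizume \cite{H1} and has recently been removed: see \cite{O1},
\cite{O2} and \cite[Corollary 1.2]{HH}. What remains is to remove the scaling
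rule.

\begin{conj}[Termination]\label{conj}
Let $(X/Z,B)$ be a $\Q$-factorial dlt pair. Then every LMMP$/Z$ on $K_X+B$
terminates.
\end{conj}

For projective fourfolds with rational boundary see \cite{O3}. In arbitrary
dimension the conjecture holds for klt pairs with big boundary by Hashizume
\cite{H2}, and for pairs whose boundary contains an ample divisor by Hu and
Huang \cite{HH}.

We call a $\Q$-factorial klt birational contraction $X\bir Y/Z$ a \emph{partial
model} of $(X/Z,B)$ if it does not decrease any log discrepancy. Every variety in
every LMMP on $K_X+B$ is one. The \emph{chamber} $\cC_Y\subseteq N^1(X/Z)$
consists of the classes $H$ such that $H_Y$ is nef$/Z$ and $X\bir Y$ is
$H$-nonpositive. If no divisor is contracted, this is the nef cone of $Y$. An
$\R$-divisor is \emph{rationally pseudo-effective} if it is numerically a
nonnegative combination of pseudo-effective $\Q$-divisors. Any $D\equiv M\ge 0$
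has this property.

\begin{thm}\label{t-main}
Let $(X,B)$ be a projective $\Q$-factorial klt pair, $D$ a rationally
pseudo-effective $\R$-divisor, and $\cK\subset N^1(X)$ a compact set of big
classes. Then only finitely many partial models of $(X,B)$ have a chamber which
meets $\cK+\R_{\ge 0}D$. In particular, no LMMP on $K_X+B$ passes through such
models infinitely often.
\end{thm}

If $D=K_X+B\equiv M\ge 0$ and $\cK$ is a single ample class, we get termination
with ample scaling, which is Birkar's conclusion for projective pseudo-effective
klt pairs. The theorem goes further in two ways. First, $D$ is unrelated to
$K_X+B$, and the divisors in $\cK+\R_{\ge0}D$ need not be multiples of log
canonical divisors of lc pairs. So the finiteness theorems of \cite{BCHM} and
\cite[Theorems 1.3 and 1.4]{HH} do not apply. Second, the LMMP may contract any
rays it likes between two visits to the set.

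The nonvanishing-type hypothesis on $D$ cannot be weakened to
pseudo-effectivity. On Oguiso's Calabi--Yau threefold \cite[section 6]{Og},
infinitely many chambers accumulate at an irrational boundary ray of the movable
cone.

For termination we can allow larger cones. Given a $\Q$-factorial dlt pair
$(X/Z,B)$, let $\cB\subseteq N^1(X/Z)$ be the set of classes $A+E$, where $A$ is
ample$/Z$ and $E\ge 0$ contains no lc centre in its support. In the klt case
$\cB$ is the big cone. Put
$$
\cU=\cB+\R(K_X+B).
$$
Both sets are open convex cones.

\begin{thm}\label{t-cone}
Let $(X,B)$ be a projective $\Q$-factorial klt pair, and let $\Pi\subset N^1(X)$
be a cone generated by finitely many pseudo-effective $\Q$-divisors. Suppose
that each face of $\Pi$ which is disjoint from $\cU$ spans, together with
$K_X+B$, a space of dimension at most two. Then in any LMMP on $K_X+B$, only
finitely many of the models $Y$ admit a class $H\in\Pi\cap\cC_Y$ with $H_Y$ ample.
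\end{thm}

\begin{cor}\label{c-three}
Let $(X,B)$ be a projective $\Q$-factorial klt pair of any dimension. Every LMMP
on $K_X+B$ terminates if either
\begin{itemize}
\item some cone $\Pi$ as in Theorem \ref{t-cone} contains all movable divisors, or
\item $\rho(X)\le 3$ and the pseudo-effective cone of $X$ is rational polyhedral.
\end{itemize}
\end{cor}

No positivity of $B$ or $K_X+B$ is assumed here, and no finite generation. The
statements above are deduced from the next two theorems and their proofs.

\begin{thm}\label{t-compact}
Let $(X/Z,B)$ be a $\Q$-factorial dlt pair and let $\cK\subset\cU$ be compact.
\begin{enumerate}
\item There is $n$ such that, in any LMMP$/Z$ on $K_X+B$, at most $n$ of the
models have a chamber which meets $\cK$.
\item If $\cK\subset\cB$, then only finitely many partial models have a chamber
which meets $\cK$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t-limit}
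Let $(X,B)$ be a projective $\Q$-factorial klt pair, $D$ a rationally
pseudo-effective $\R$-divisor, and $G_i$ a sequence of pseudo-effective classes
converging to $0$. Let $Y_i$ be partial models with $D+G_i\in\cC_{Y_i}$. Then
$D\in\cC_{Y_i}$ for $i\gg 0$. If $D$ is a $\Q$-divisor, there is also a positive
integer $R$ such that every $RD_{Y_i}$ is Cartier.
\end{thm}

If $(X/Z,B)$ is klt and $K_X+B$ or $-(K_X+B)$ is big$/Z$, then we may take
$\cK=\{0\}$ in Theorem \ref{t-compact}. This recovers the bound on the length of
all LMMPs known in these cases from \cite{H2} and \cite{HH}. Part (2) extends to
all pairs the local finiteness of chambers in the big cone of a Calabi--Yau
variety \cite{Ka}, \cite{BCHM}.

We do not prove Conjecture \ref{conj}. Nor can we remove the condition on the
faces in Theorem \ref{t-cone}; see Remark \ref{r-end}.

Bounding Cartier indices along an LMMP by local volumes is an idea of Han, Qi
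and Zhuang \cite{HQZ}. It is developed in \cite{H2} and \cite{HH}, where finite
sets of linear forms attached to extremal rays also appear. In section 3 we use
forms attached to valuations, which separate models that are not adjacent. The
combination of multiplier ideals and countability in section 4 is taken from
\cite{O1} and \cite{HW}, where it is applied to log canonical divisors. The only
results of these recent papers that we use without proof are Theorems
\ref{t-index} and \ref{t-phase} below.

\section{Basics}

We follow \cite{B} and \cite{KM} for pairs, their singularities and the LMMP.
In a pair $(X/Z,B)$ the morphism $X\to Z$ is projective, $Z$ is
quasi-projective, and $B$ is an $\R$-boundary. We drop $Z$ when it is a point.
We write $d=\dim X$ and assume $d\ge 2$, since everything is trivial otherwise.
Fix a norm on $N^1(X/Z)$.

A \emph{valuation} means $v=m\ord_E$, where $E$ is a prime divisor over $X$ and
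$m$ is a positive integer. Its log discrepancy is $a(v,X,B)=m\,a(E,X,B)$. For an
$\R$-Cartier divisor $N$, the number $v(N)$ is $m$ times the coefficient of $E$
in the pullback of $N$.

\begin{defn}\label{d-model}
Let $(X/Z,B)$ be $\Q$-factorial dlt. A \emph{partial model} is a birational map
$X\bir Y/Z$ such that
\begin{enumerate}
\item $Y$ is $\Q$-factorial, klt and projective$/Z$,
\item $Y\bir X$ contracts no divisor, and
\item $a(v,X,B)\le a(v,Y,B_Y)$ for every valuation $v$.
\end{enumerate}
The subscript $Y$ denotes pushdown. Two partial models are identified if the
induced map between them is an isomorphism. For an $\R$-divisor $N$ on $X$ put
$$
e_Y(N,v)=v(N)-v(N_Y).
$$
The \emph{chamber} of $Y$ is
$$
\cC_Y=\{H\in N^1(X/Z)\mid H_Y \text{ is nef}/Z \text{ and } e_Y(H,v)\ge 0
\text{ for all } v\}.
$$
\end{defn}

Let $p\colon W\to X$ and $q\colon W\to Y$ be a common resolution. Then
$e_Y(N,v)=v(p^*N-q^*N_Y)$, and the divisor in brackets is exceptional$/Y$. By the
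negativity lemma it vanishes when $N\equiv 0/Z$. Hence $e_Y(\cdot,v)$ is a linear
form on $N^1(X/Z)$, pushdown respects numerical equivalence, and $\cC_Y$ is well
defined. The same lemma, applied over $X$, shows that if $H_Y$ is nef$/Z$ then it
is enough to check $e_Y(H,v)\ge0$ on the prime divisors of $X$.

\begin{lem}\label{l-basic}
Let $Y$ and $Y'$ be partial models and let $v$ be a valuation.
\begin{enumerate}
\item If $N\ge 0$, then $e_Y(N,v)\le v(N)$.
\item If $N$ is nef$/Z$, then $e_Y(N,v)\le 0$.
\item $e_Y(K_X+B,v)=a(v,Y,B_Y)-a(v,X,B)$.
\item If $H\in\cC_Y$, then $e_{Y'}(H,v)\le e_Y(H,v)$.
\item There is a movable divisor $H^Y\in\cC_Y$ whose pushdown to $Y$ is ample$/Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) and (3) follow from the definitions, and (2) is the negativity lemma over
$Y$. For (4), let $W$ also map to $Y'$ by $q'$, and put $F=q'^*H_{Y'}-q^*H_Y$.
Then $-F$ is nef$/Y'$. A prime divisor $P$ on $Y'$ is also a divisor on $X$, so
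its coefficient in $F$ is $e_Y(H,\ord_P)\ge 0$. Thus $F\ge 0$, and
$v(F)=e_Y(H,v)-e_{Y'}(H,v)$. For (5), take $H^Y=p_*q^*A$ with $A$ very ample on $Y$.
\end{proof}

\begin{rem}\label{r-sigma}
Suppose that $(X,B)$ is projective and klt. For a big class $N$ put
$\sigma_v(N)=\inf\{v(G)\mid 0\le G\equiv N\}$. For a pseudo-effective class put
$\sigma_v(N)=\lim_{t\to0^+}\sigma_v(N+tA)$, where $A$ is any big class. The
function $\sigma_v$ is subadditive, vanishes on nef classes, and is invariant
under birational pullback. On a fixed smooth model, only finitely many prime
divisors $Q$ have $\sigma_{\ord_Q}(N)>0$. See \cite[Chapter III]{N}.

If $W$ is a log resolution of $(X,B)$, then $a(v,W,0)$ is at most a constant
multiple of $a(v,X,B)$, because the pair is klt. The multiplicities of an
effective divisor on $W$ are bounded by its degree with respect to a very ample
divisor. So there is $c>0$ with $v(G)\le c\|G\|\,a(v,X,B)$ for all $G\ge 0$ and
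all $v$. By Lemma \ref{l-basic}(1) and a limit, every pseudo-effective $N$
satisfies
\begin{equation}\label{e-sigma}
e_Y(N,v)\le\sigma_v(N)\le c\|N\|\,a(v,X,B).
\end{equation}
If $N\in\cC_Y$, the first inequality is an equality. Indeed, $p^*N$ is then the
sum of the nef divisor $q^*N_Y$ and an effective divisor of order $e_Y(N,v)$.

Finally, for a \emph{fixed} partial model $Y$, the divisor $p^*N-q^*N_Y$ depends
linearly on $N$ and has only $q$-exceptional components. So there is $c_Y>0$
such that for all $N$ and $v$
\begin{equation}\label{e-fixed}
|e_Y(N,v)|\le c_Y\|N\|\,a(v,X,B).
\end{equation}
\end{rem}

We now state the two results that we quote. The first rests on the finite degree
formula for local volumes \cite{XZ}.

\begin{thm}[{\cite[Lemma 5.1]{HH}}]\label{t-index}
Let $Y$ be a quasi-projective $\Q$-factorial klt variety of dimension $d$, and
$G_0\ge 0$ a Weil divisor. Let $V\subseteq H^0(Y,G_0)\subset\C(Y)$ be a finite
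dimensional space containing $1$ and $d$ algebraically independent functions. Put
$$
\mathcal G=\{G_0+\tfrac1m\Div(s)\mid m\ge 1,\ 0\ne s\in V^m\}.
$$
Then there is $t\in(0,1]$ such that $(Y,tG)$ is klt for all $G\in\mathcal G$. For
any such $t$, and any Weil divisor $N$, the divisor $\lfloor d^d/t^d\rfloor!\,N$
is Cartier.
\end{thm}

\begin{thm}[{\cite[Theorem 3.1]{O1}}]\label{t-phase}
Let $(V_i,o_i)$ be a sequence of affine Gorenstein klt germs of dimension
$d\ge2$ at closed points. Let $\gamma_i$ be an automorphism of $V_i$ of finite
order which fixes $o_i$ and multiplies some generator of the canonical sheaf by
a constant. After passing to a subsequence, there are a positive integer $l$ and
real multiples $w_i$ of divisorial valuations centred at $o_i$ with the following
properties. The numbers $a(w_i,V_i,0)$ are bounded, and
$w_i(h)\equiv l\theta \pmod\Z$ whenever $h\neq 0$ is a rational function with
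$\gamma_i^*h=e^{2\pi\sqrt{-1}\theta}h$.
\end{thm}

\begin{lem}\label{l-phase}
\begin{enumerate}
\item There is $\mu\ge 1$, depending only on $d$, such that every closed point of
a $\Q$-factorial klt variety $Y$ of dimension $d$ is the centre of a valuation
$v$ with $a(v,Y,0)\le\mu$.
\item Let $y_i\in Y_i$ be closed points of such varieties. Let
$D_{1,i},\dots,D_{r,i}$ be Weil divisors on $Y_i$ whose least common Cartier index
at $y_i$ tends to infinity. Then there is $0\ne u\in\Z^r$ with the following
property. For each $\theta\in\R$ there are a subsequence, a positive integer $l$,
and valuations $v_i$ such that $a(v_i,Y_i,0)$ is bounded and
$$
(v_i(D_{1,i}),\dots,v_i(D_{r,i}))\longrightarrow l\theta u
\quad\text{in }(\R/\Z)^r.
$$
\end{enumerate}
\end{lem}

In (1) one can take $\mu=d$ by \cite{La}, but the value will not matter.

\begin{proof}
We omit the index $i$ for the moment. The divisors $K_Y,D_1,\dots,D_r$ generate a
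finite subgroup of the local class group at $y$. Write it as a direct sum of
cyclic groups, with generators $N_k$ of orders $n_k$. Shrink $Y$ so that
$n_kN_k=\Div(g_k)$, and let $V$ be the normalisation of $Y$ in the field obtained
by adjoining the $g_k^{1/n_k}$. As for the usual index one cover, $V\to Y$ is
\'etale in codimension one and has a single point $o$ over $y$. Its Galois group
$\Gamma$ is dual to the subgroup above. The germ $(V,o)$ is Gorenstein klt with a
$\Gamma$-semi-invariant canonical generator. The pullback of $D_j$ is
$\Div(h_j)$, where $h_j$ is semi-invariant and its character $\chi_j$ has order
equal to the Cartier index of $D_j$ at $y$.

Given $\gamma_i\in\Gamma_i$, take $w_i$ as in Theorem \ref{t-phase}. Its
restriction $v_i$ to $\C(Y_i)$ has integer values, so it is a valuation in our
sense. It is centred at $y_i$, and
$$
a(v_i,Y_i,0)=a(w_i,V_i,0),\qquad v_i(D_{j,i})=w_i(h_{j,i}).
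$$
If (1) failed, we could choose the $y_i$ with minimal log discrepancies tending to
infinity, and $\gamma_i=1$ would give a contradiction.

For (2), let $T_i\subset(\R/\Z)^r$ be the image of $\Gamma_i$ under the angles of
the characters $\chi_{j,i}$. The orders of these finite groups tend to infinity.
Pass to a subsequence which converges in the Hausdorff metric to a closed subgroup
$T$. Suppose that $T$ is finite, of order $n$. Then the groups $nT_i$ converge to
$0$, so they are eventually trivial, which is impossible. Thus $T$ contains a
circle, the image of $\R u$ for some $0\ne u\in\Z^r$. Given $\theta$, choose
$\gamma_i$ whose images converge to $\theta u$, and apply the previous paragraph.
\end{proof}

\section{Separating chambers}

In this section $(X/Z,B)$ is a $\Q$-factorial dlt pair. The next proposition is
stronger than Theorem \ref{t-compact}, since the class $H$ is not required to be
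nef on $Y$. This will be needed in section 4.

\begin{prop}\label{p-finite}
Let $\cK\subset\cU$ be compact and let $b\ge 0$. Let $\cY$ be the set of partial
models $Y$ for which there is $H\in\cK$ with
$$
e_Y(H,v)\ge -b\,a(v,X,B)\quad\text{for all }v.
$$
\begin{enumerate}
\item There is $n$ such that any LMMP$/Z$ on $K_X+B$ passes through at most $n$
members of $\cY$.
\item If $\cK\subset\cB$, then $\cY$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}
Put $a_Y(v)=a(v,Y,B_Y)$ in case (1), and $a_Y(v)=a(v,X,B)$ in case (2). In both
cases
$$
a(v,X,B)\le a_Y(v)\le a(v,Y,0).
$$
All constants below are independent of $Y\in\cY$ and of $v$.

\emph{Step 1.} We bound the forms $e_Y(\cdot,v)$. The set $\cK$ is covered by
finitely many open sets
$$
\{A+A'+E+s(K_X+B)\mid A'\text{ is ample}/Z\}.
$$
Here $A$ is ample$/Z$, $E\ge 0$ contains no lc centre, and $s\in\R$, with $s=0$
in case (2). Let the class $H$ attached to $Y$ lie in one of these sets. Choose
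$\tau>0$ with $(X,B+\tau E)$ lc, so that $v(E)\le a(v,X,B)/\tau$. By parts
(1)--(3) of Lemma \ref{l-basic},
\begin{align*}
e_Y(A,v)&=e_Y(H,v)-e_Y(A',v)-e_Y(E,v)-s\,e_Y(K_X+B,v)\\
&\ge-(b+1/\tau+|s|)\,a_Y(v).
\end{align*}
If $\|N\|$ is small, then $A\pm N$ is nef$/Z$, and so $|e_Y(N,v)|\le-e_Y(A,v)$.
Hence there is $c>0$ such that for all $N$
\begin{equation}\label{e-bound}
|e_Y(N,v)|\le c\|N\|\,a_Y(v).
\end{equation}

\emph{Step 2.} We bound the Cartier indices. Taking $N=K_X$ in \eqref{e-bound}
gives
$$
a(v,X,0)=a(v,Y,0)-e_Y(K_X,v)\le c_1a(v,Y,0).
$$
Fix $G_0$, $V$ and $\mathcal G$ on $X$ as in Theorem \ref{t-index}. Then
$v(G)\le c_2a(v,X,0)$ for every $G\in\mathcal G$. Since $G\sim_\Q G_0$, we get
$$
v(G_Y)=v(G)-e_Y(G_0,v)\le c_3a(v,Y,0).
$$
We have $V\subseteq H^0(Y,(G_0)_Y)$, and the corresponding set of divisors on $Y$
consists of the $G_Y$. Apply Theorem \ref{t-index} on $Y$ with $t=1/(c_3+1)$. We
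obtain a positive integer $I$ such that $IN$ is Cartier for every Weil divisor $N$
on every $Y\in\cY$.

\emph{Step 3.} Take $\mu$ as in Lemma \ref{l-phase}(1). Let $\Lambda$ be the set
of linear forms on $N^1(X/Z)$ which have norm at most $2c\mu$ and take values in
$\frac1I\Z$ on Cartier divisors. This set is finite. For each $Y\in\cY$ fix $H^Y$
as in Lemma \ref{l-basic}(5). The \emph{type} of $Y$ is the list of the signs, in
$\{-,0,+\}$, of the numbers $\lambda(H^Y)$ for $\lambda\in\Lambda$.

Suppose that $Y,Y'\in\cY$ have the same type and that $a_{Y'}\le a_Y$. We claim
that $Y\bir Y'$ is a morphism. Put $H=H^{Y'}$, take a common resolution
$q\colon W\to Y$, $q'\colon W\to Y'$, and let
$$
F=q^*H_Y-q'^*H_{Y'}.
$$
Then $F\ge 0$ by Lemma \ref{l-basic}(4), and $-F$ is nef$/Y$. Assume that
$F\ne0$. By \cite[Lemma 3.39]{KM}, $\Supp F$ contains the whole fibre of $q$ over
some closed point $y$. Choose $v$ with centre $y$ and $a(v,Y,0)\le\mu$. Then
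$v(F)>0$. Consider the form
$$
\lambda(N)=e_{Y'}(N,v)-e_Y(N,v)=v(N_Y)-v(N_{Y'}).
$$
As $a_{Y'}(v)\le a_Y(v)\le\mu$, steps 1 and 2 show that $\lambda\in\Lambda$. We
have $\lambda(H^{Y'})=v(F)>0$, while $\lambda(H^Y)\le 0$ by Lemma
\ref{l-basic}(4). So the types differ, a contradiction. Therefore $F=0$. Since
$H_{Y'}$ is ample$/Z$, every curve contracted by $q$ is contracted by $q'$. This
proves the claim.

\emph{Step 4.} In case (2) we have $a_Y=a_{Y'}$, so the claim applies in both
directions. Thus a member of $\cY$ is determined by its type.

In case (1), suppose that $Y'$ and $Y$ have the same type and that $Y'$ precedes
$Y$ in an LMMP. Then $a_{Y'}\le a_Y$, so $Y\to Y'$ is a morphism. It contracts no
divisor and $Y'$ is $\Q$-factorial, hence it is an isomorphism. This is
impossible, because each step of an LMMP strictly increases some log discrepancy.
So we may take $n=3^{|\Lambda|}$.
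\end{proof}

\begin{proof}[Proof of Theorem \ref{t-compact}]
Apply Proposition \ref{p-finite} with $b=0$.
\end{proof}

\section{Limits of chambers and termination without scaling}

From now on $(X,B)$ is a projective $\Q$-factorial klt pair. The following lemma
is proved for log canonical divisors in \cite[section 3]{O1} and
\cite[section 3]{HW}. We check that their arguments work for any divisor.

\begin{lem}\label{l-sigma}
Let $D$ be a pseudo-effective $\R$-divisor on $X$.
\begin{enumerate}
\item Given $\epsilon>0$, every pseudo-effective class $D'$ sufficiently close to
$D$ satisfies $\sigma_v(D')\ge\sigma_v(D)-\epsilon\,a(v,X,B)$ for all $v$.
\item There is a countable set $\mathcal E\subset\R$ which contains every limit
of a sequence $\sigma_{v_i}(D)$ with $a(v_i,X,B)$ bounded.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $p\colon W\to X$ be a log resolution. By Remark \ref{r-sigma}, it is
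enough to prove both parts with $a(v,W,0)$ in place of $a(v,X,B)$. Choose ample
$\R$-divisors $A_k\to 0$ on $W$ such that $L_k=p^*D+A_k$ is a $\Q$-divisor and
$A_k-A_{k+1}$ is ample. Then $\sigma_v(L_k)$ increases to $\sigma_v(D)$.

Fix a positive integer $s$. The asymptotic multiplier ideals
$\cJ_{s,k}=\cJ(s\|L_k\|)$ decrease with $k$. The classes $L_k$ are bounded, so
Nadel vanishing and Castelnuovo--Mumford regularity give a line bundle $P_s$ such
that every $\cJ_{s,k}\otimes P_s$ is globally generated. The spaces of sections
form a decreasing chain in $H^0(W,P_s)$. Hence $\cJ_{s,k}$ equals a fixed ideal
$\cJ_s$ for $k\ge k(s)$.

Subadditivity and the definition of multiplier ideals \cite[Chapter 11]{Laz} give
$$
v(\cJ_{s,k})\le s\,\sigma_v(L_k)\le v(\cJ_{s,k})+a(v,W,0).
$$
Letting $k\to\infty$ in the second inequality, we obtain
\begin{equation}\label{e-ideal}
v(\cJ_s)\le s\,\sigma_v(L_{k(s)})\le s\,\sigma_v(D)\le v(\cJ_s)+a(v,W,0).
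\end{equation}
If $D'$ is close to $D$, then $L_{k(s)}-p^*D'$ is ample. Thus
$$
\sigma_v(D')\ge\sigma_v(L_{k(s)})\ge\sigma_v(D)-a(v,W,0)/s.
$$

(2) Choose a tower $W=W_0\leftarrow W_1\leftarrow\cdots$ of smooth projective
birational models such that $\cJ_s\mathcal O_{W_s}$ is invertible. Let
$\mathcal Q_m$ be the finite set of prime divisors $Q$ on $W_m$ with
$\sigma_{\ord_Q}(D)>0$. Let $\mathcal E$ be the additive monoid generated by all
these numbers, for all $m$.

Suppose that $a(v_i,W,0)\le C$ and $\sigma_{v_i}(D)\to x$. The integers
$v_i(K_{W_s/W})$ lie in $[0,C]$ and do not decrease with $s$. After passing to a
diagonal subsequence, each of them is eventually constant in $i$. The constants
are the same for all $s\ge m$, for some $m$. The integers $v_i(Q)$ with
$Q\in\mathcal Q_m$ are bounded, so we may assume that they are constants $n_Q$.

Fix $s\ge m$. For $i\gg0$ we have $v_i(K_{W_s/W_m})=0$. So $W_s\to W_m$ is an
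isomorphism at the generic point of the centre of $v_i$, and
$\cJ_s\mathcal O_{W_m}$ is invertible there. By \eqref{e-ideal}, this ideal
vanishes along no prime divisor outside $\mathcal Q_m$. Therefore
$v_i(\cJ_s)=\sum n_Q\ord_Q(\cJ_s)$. Applying \eqref{e-ideal} to $v_i$ and to each
$\ord_Q$ gives
$$
\Big|x-\sum n_Q\sigma_{\ord_Q}(D)\Big|\le\frac1s\Big(C+\sum n_Q\,a(Q,W,0)\Big).
$$
Letting $s\to\infty$ shows that $x\in\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-limit}]
Write $e_i$ for $e_{Y_i}$.

\emph{Step 1.} We can write $D\equiv\sum_{j=1}^r\alpha_jD_j$, where the $D_j$ are
pseudo-effective Cartier divisors and the $\alpha_j$ are positive and linearly
independent over $\Q$. Indeed, express $D$ as a positive combination of
pseudo-effective $\Q$-divisors, and take the smallest rational subspace containing
the vector of coefficients. This vector lies in the interior of a cone spanned by
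a basis of that subspace consisting of positive rational vectors. Its coordinates
in this basis are independent over $\Q$ by minimality. If $D$ is a $\Q$-divisor,
we take $r=1$ and let $D_1$ be a multiple of $D$.

\emph{Step 2.} Since $D+G_i\in\cC_{Y_i}$, Remark \ref{r-sigma} gives
$$
e_i(D,v)=\sigma_v(D+G_i)-e_i(G_i,v)\ge\sigma_v(D+G_i)-c\|G_i\|\,a(v,X,B).
$$
By Lemma \ref{l-sigma}(1) and \eqref{e-sigma}, there are numbers $\epsilon_i\to0$
such that for all $v$
\begin{equation}\label{e-squeeze}
\sigma_v(D)-\epsilon_i\,a(v,X,B)\le e_i(D,v)\le\sigma_v(D).
\end{equation}
By \eqref{e-sigma}, each $e_i(D_j,v)$ is at most a fixed multiple of $a(v,X,B)$.
By \eqref{e-squeeze}, $\sum\alpha_je_i(D_j,v)\ge-\epsilon_i\,a(v,X,B)$. As the
$\alpha_j$ are positive, there is $c'$ such that for all $i$, $j$ and $v$
\begin{equation}\label{e-parts}
|e_i(D_j,v)|\le c'a(v,X,B).
\end{equation}

\emph{Step 3.} We show that the Cartier indices of the pushdowns $D_{j,i}$ of
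$D_j$ to $Y_i$ are bounded. If not, Lemma \ref{l-phase}(2) applies along a
subsequence and gives $0\neq u\in\Z^r$. Pick any $\theta\in\R$, and take $l$ and
$v_i$ as in that lemma. The numbers $a(v_i,X,B)\le a(v_i,Y_i,0)$ are bounded. So
by \eqref{e-parts} we may assume that the vectors $(e_i(D_j,v_i))_j$ converge in
$\R^r$. Since $v_i(D_j)\in\Z$, the limit is $z-l\theta u$ for some $z\in\Z^r$. By
\eqref{e-squeeze},
$$
\alpha\cdot z-l\theta\,(\alpha\cdot u)=\lim e_i(D,v_i)
=\lim\sigma_{v_i}(D)\in\mathcal E,
$$
where $\alpha=(\alpha_j)$. As $\alpha\cdot u\ne 0$, this leaves only countably
many possibilities for $\theta$, a contradiction. So there is $R$ such that every
$RD_{j,i}$ is Cartier. This proves the last assertion of the theorem.

\emph{Step 4.} Let $S$ be the finite set of numbers $\sum\alpha_jx_j$ with
$x_j\in\frac1R\Z$ and $|x_j|\le c'\mu$. If $a(v,X,B)\le\mu$, then $e_i(D,v)\in S$
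for every $i$, by step 3 and \eqref{e-parts}. Letting $i\to\infty$ in
\eqref{e-squeeze} shows that $\sigma_v(D)\in S$ as well. Take $i$ so large that
$\epsilon_i\mu$ is smaller than the distance between any two elements of $S$, and
put $Y=Y_i$. Then
\begin{equation}\label{e-equal}
e_Y(D,v)=\sigma_v(D)\quad\text{whenever }a(v,X,B)\le\mu.
\end{equation}

\emph{Step 5.} We show that $D\in\cC_Y$. Let $A$ be ample on $X$. If
$0\le G\equiv D+tA$, then $v(G_Y)=v(G)-e_Y(D+tA,v)$. Since $A_Y$ is big, it
follows that $\sigma_v(D_Y)\le\sigma_v(D)-e_Y(D,v)$. By Lemma \ref{l-phase}(1)
and \eqref{e-equal}, every closed point $y\in Y$ is therefore the centre of a
valuation $v$ with $\sigma_v(D_Y)=0$.

By Izumi's theorem \cite{Re}, any two valuations centred at $y$ are bounded by
constant multiples of each other on $\mathcal O_{Y,y}$. Hence
$\sigma_{v'}(D_Y)=0$ for every valuation $v'$ centred at a closed point of $Y$.
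In particular, the pullback of $D_Y$ to a resolution has asymptotic multiplicity
zero at every closed point. Such a divisor is nef \cite[Chapter III, section 2]{N}.

Finally, a prime divisor $P$ on $X$ has $a(P,X,B)\le1\le\mu$. So
$e_Y(D,\ord_P)\ge 0$ by \eqref{e-equal}, and $D\in\cC_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-cone}]
We use two elementary facts about a polyhedral cone. If $x_i\to x$ in the cone,
then $x_i=(1-t_i)x+g_i$ with $t_i\to0$, $g_i\to0$ and $g_i$ in the cone. To see
this, choose $t_i$ with $\ell(x_i)\ge(1-t_i)\ell(x)$ for each of the finitely many
defining inequalities $\ell\ge0$. Also, a point in a linear image of the cone lifts
to a point of the cone whose norm is at most a fixed multiple of its own.

\emph{Step 1.} Suppose that the theorem fails. Then there are models
$Y_1,Y_2,\dots$ occurring in this order in one LMMP, and classes
$H_i\in\Pi\cap\cC_{Y_i}$ which are ample on $Y_i$. The $H_i$ are big. We may assume
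that all $Y_i$ are isomorphic in codimension one, that $\|H_i\|=1$, and that
$H_i\to D\in\Pi$. By Theorem \ref{t-compact}(1), $D\notin\cU$. In particular
$H_i\notin\R D$.

By the first fact and Theorem \ref{t-limit}, we may assume that $D\in\cC_{Y_i}$
for all $i$. Put $f_i=e_{Y_i}-e_{Y_1}$. Lemma \ref{l-basic}(4) shows that for all
$v$
\begin{equation}\label{e-f}
f_i(D,v)=0\quad\text{and}\quad f_i(H_i,v)\ge 0.
\end{equation}
On the other hand, the functions $f_i(K_X+B,\cdot)$ increase with $i$ and are
pairwise distinct. So $K_X+B\notin\R D$.

\emph{Step 2.} Project to $N^1(X)/\R D$ and normalise the images of the $H_i$.
Pass to a convergent subsequence and use the two facts above. After rescaling
$H_i$ we can write
$$
H_i=N+G_i+m_iD,
$$
where $N,G_i\in\Pi$, $N\notin\R D$, $G_i\to0$ and $m_i\in\R$. By \eqref{e-f} and
\eqref{e-fixed}, there is $b$ such that for all $i$ and $v$
$$
e_{Y_i}(N+D+G_i,v)\ge e_{Y_1}(N+D+G_i,v)\ge-b\,a(v,X,B).
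$$
Proposition \ref{p-finite}(1) now shows that $N+D\notin\cU$.

Let $F$ be the face of $\Pi$ which contains $N+D$ in its relative interior. It
contains $N$ and $D$. If $F$ contained a class $H\in\cU$, then $N+D-tH\in F$ for
small $t>0$. This would give $N+D\in\cU$, because $\cU+\Pi\subseteq\cU$. So $F$ is
disjoint from $\cU$. By hypothesis $F$ is two-dimensional and its span contains
$K_X+B$.

Write $D=\alpha_1D_1+\alpha_2D_2$, where $D_1,D_2$ are rational generators of $F$.
The numbers $f_i(D_j,v)$ are rational. If $\alpha_1,\alpha_2$ were independent
over $\Q$, then \eqref{e-f} would force $f_i$ to vanish on the span of $F$, hence
on $K_X+B$. So after rescaling, $D$ is the class of a Cartier divisor, which we
also call $D$. By Theorem \ref{t-limit}, there is $R$ such that every $RD_{Y_i}$
is Cartier.

Modulo $\R D$, the class $N$ is a nonzero multiple of $K_X+B$. Rescaling once more
and changing the $m_i$, we have
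$$
H_i=\pm(K_X+B)+G_i+m_iD,
$$
with the same sign for all $i$.

\emph{Step 3.} Suppose that the sign is negative. For each $v$, the relations
\eqref{e-f} and \eqref{e-sigma} give
$$
f_i(K_X+B,v)\le f_i(G_i,v)\le c\|G_i\|\,a(v,X,B)-e_{Y_1}(G_i,v).
$$
The right hand side tends to $0$. The left hand side is nondecreasing in $i$, and
it is positive for some $v$ when $i\ge2$. This is a contradiction.

\emph{Step 4.} Suppose that the sign is positive. Choose ample classes $A_i\to 0$
on $X$ so small that $H_i+A_i$ is still ample on $Y_i$. Choose
$0\le\Delta_i\equiv G_i+A_i$. We use the same letters for pushdowns. By the
estimate for effective divisors in Remark \ref{r-sigma}, applied on $Y_1$, the
pair $(Y_1,B+\Delta_i)$ is klt for $i\gg0$. Since $Y_1\bir Y_i$ is an isomorphism
in codimension one, the negativity lemma gives
$$
f_i(K_X+B+\Delta_i,v)=f_i(H_i+A_i,v)\ge0.
$$
So $(Y_i,B+\Delta_i)$ is klt too.

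Fix $m\ge 2dR$ so large that $D'=K_X+B+mD$ lies in $\Pi$. This is possible because
$K_X+B$ is a positive multiple of $N$ modulo $\R D$. We claim that $D'+\Delta_i$ is
nef on $Y_i$. Otherwise it is negative on some extremal ray. As $D$ is nef on
$Y_i$, the cone theorem shows that this ray is generated by a curve $\Gamma$ with
$$
-2d\le(K_{Y_i}+B+\Delta_i)\cdot\Gamma<0.
$$
Since $H_i+A_i$ is ample on $Y_i$, we have $D\cdot\Gamma\ne0$. Hence
$D\cdot\Gamma\ge1/R$ and $(D'+\Delta_i)\cdot\Gamma\ge0$. This proves the claim.

Now regard the $Y_i$ as partial models of $(Y_1,B)$, so that their chambers are
their nef cones. Apply Theorem \ref{t-limit} to $D'$ and the classes $\Delta_i$.
We find that $D'$ is nef on $Y_i$ for $i\gg0$. By Lemma \ref{l-basic}(4),
$f_i(D',\cdot)$ is then independent of $i\gg0$. But
$f_i(D',\cdot)=f_i(K_X+B,\cdot)$, which contradicts step 1.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-three}]
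The first case follows from Theorem \ref{t-cone} and Lemma \ref{l-basic}(5). In
the second case, let $\Pi$ be the pseudo-effective cone, and let $F$ be a face
disjoint from $\cU$. There is a linear form which is positive on $\cU$ and
nonpositive on $F$. It vanishes on $K_X+B$. It is nonnegative on $\Pi$, so it
also vanishes on $F$. Its kernel has dimension $\rho(X)-1\le2$, so we are in the
first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Suppose that $Y_1,Y_2,\dots$ are distinct partial models with
$H_i+s_iD\in\cC_{Y_i}$, where $H_i\in\cK$ and $s_i\ge0$. For each $s$, the set
$\cK+[0,s]D$ is a compact set of big classes. So $s_i\to\infty$ by Theorem
\ref{t-compact}(2).

Apply Theorem \ref{t-limit} with $G_i=H_i/s_i$. After discarding finitely many
terms, $D\in\cC_{Y_i}$ for all $i$. By Lemma \ref{l-basic}(4),
$$
e_{Y_i}(D,v)=e_{Y_1}(D,v)\quad\text{and}\quad
e_{Y_i}(H_i+s_iD,v)\ge e_{Y_1}(H_i+s_iD,v).
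$$
Subtracting and using \eqref{e-fixed}, we find $b$ such that for all $i$ and $v$
$$
e_{Y_i}(H_i,v)\ge e_{Y_1}(H_i,v)\ge-b\,a(v,X,B).
$$
This contradicts Proposition \ref{p-finite}(2). The last assertion follows because
no partial model occurs twice in an LMMP.
\end{proof}

\begin{rem}\label{r-end}
Step 1 of the proof of Theorem \ref{t-cone}, and the construction of $N$, work for
any $\Pi$. The condition on the faces makes $N$ a multiple of $K_X+B$ modulo $D$.
The cone theorem then lets us replace the unbounded $m_i$ by a fixed $m$. Without
the condition one would need a version of Lemma \ref{l-sigma} which is uniform
under adding large multiples of a nef divisor, and we do not have one. Our
arguments also do not rule out chambers accumulating at a class outside $\cU$
which is not rationally pseudo-effective.
\end{rem}

\end{document}
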